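\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\def\Q{\mathbb Q}
\def\Pr{\mathbb P}
\def\Pf{\operatorname{Pf}}

\begin{document}

\title{The correction terms for directed percolation are Catalan sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Directed percolation, series expansion, Baxter--Guttmann conjecture, Catalan numbers, algebraic functions, kernel method.}

\begin{abstract}
Let $P_N(q)$ be the probability that the cluster of the origin reaches the $N$th row of the directed square lattice, when each bond is closed with probability~$q$. Baxter and Guttmann observed in 1988 that, for fixed~$r$, the coefficient of $q^{N+r}$ in $P_N-P_{N+1}$ appears to have a closed form in terms of Catalan numbers. We prove this for every~$r$, with the number of terms and the degrees predicted by Jensen and Guttmann. For site percolation, we prove that the analogous coefficients have algebraic generating functions.
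\end{abstract}

\maketitle

\section{Introduction}

Draw the square lattice diagonally, direct all its bonds from one row to the next, and close each bond independently with probability~$q$. How likely is it that an infinite open path starts at the origin? No formula is known for this \emph{percolation probability}~$P(q)$, and much of the numerical information about it comes from its Taylor expansion at $q=0$.

The expansion is computed from finite lattices. Put the origin in row~$1$, and let $P_N(q)$ be the probability that it is connected to row~$N$. This polynomial agrees with $P(q)$ up to order~$q^N$, and one writes
\[
 P_N-P_{N+1}=q^N\sum_{r\ge1}d_{N,r}\,q^r .
\]
For $N=1,2,3$ these differences are
\begin{equation}\label{eq:data}
 q^2,\qquad 2q^3-q^4-2q^5+q^6,\qquad 5q^4-4q^5-12q^6+\cdots .
\end{equation}
The sequence $(d_{N,r})_{N\ge1}$ is called the $r$th \emph{correction term}. The transfer matrix computation of $P_N$ takes exponential time, whereas each correction term known in closed form gives one more coefficient of $P(q)$ for free.

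Baxter and Guttmann~\cite{BG} noticed that the correction terms seem to be expressible through the Catalan numbers $c_N=\frac1{N+1}\binom{2N}{N}$. They guessed twelve of them, and so obtained $P(q)$ to order~41 from~$P_{29}$. Jensen and Guttmann~\cite{JG} went on to fifteen correction terms and to order~54, and they found a common shape for all the formulas. The first two formulas have been proved, by Bousquet-M\'elou using directed animals and by Inui and Katori using difference equations.

\begin{thm}\label{thm:known}\cite{BM,IK}
$d_{N,1}=c_N$ and $d_{N,2}=2c_N-c_{N+1}$.
\end{thm}

Further low orders are studied in~\cite{KI}. As far as we know, no argument covers all~$r$, and even the algebraicity of the series
\[
 D_r(t)=\sum_{N\ge1}d_{N,r}t^N
\]
has remained open. Our aim is to prove the conjecture of Baxter and Guttmann, in the form given in~\cite[Eq.~(12)]{JG}.

\begin{thm}\label{thm:main}
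For every $r\ge3$ there are unique rational numbers $A_{r,k}$ and $B_{r,j}$ such that
\begin{equation}\label{eq:main}
 d_{N,r}=\sum_{k=1}^{\lfloor (r-1)/2\rfloor}A_{r,k}\binom{N-m}{k}c_{N-m}
 +\sum_{j=1}^{2r-4}B_{r,j}\,c_{N-r+2+j}
\end{equation}
for all $N\ge\max(1,r-3)$, where $m=\max(0,r-4-2k)$.
\end{thm}

It is also remarked in~\cite{BG,JG} that the formulas extend to $N=r-4$ under the convention $c_{-1}=-1$. We do not treat this additional value.

Because the ranges in Theorem~\ref{thm:main} are explicit, a formula of this shape that fits sufficiently many values is automatically correct (Corollary~\ref{cor:fit}). Thus the extrapolation method becomes rigorous. For site percolation we obtain a weaker statement: all correction terms have algebraic generating functions (Theorem~\ref{thm:site}).

The proof follows the width of the cluster as time goes on. The width is not a Markov chain, because the cluster has holes. We show that its generating function nevertheless satisfies a linear equation whose matrix is, to each order in~$q$, a banded Toeplitz matrix with finitely many entries changed. Such an equation can be solved by the kernel method without knowing its coefficients. The two ends of the second sum in~\eqref{eq:main} then come from two cancellations, one involving Dyck paths and the other involving Pfaffians. No computer calculation is needed.

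\section{A first case: compact clusters}\label{sec:compact}

We begin with a model in which no holes are created, the compact percolation of Domany and Kinzel~\cite{DK}. It shows where the Catalan numbers come from, and it lets us introduce the tools for Section~\ref{sec:bond}.

Sites are pairs $(x,n)$ with $n\ge0$ and $x+n$ odd. We call $n$ the time, so that row~$N$ is at time $N-1$. Bonds lead from $(x,n)$ to its two \emph{children} $(x\pm1,n+1)$. Sites of the cluster are called \emph{wet}. A \emph{state} $S$ is a finite set of wet sites in one row, taken up to translation. It consists of $\nu(S)$ \emph{runs} of consecutive sites. A state with at most one run is an \emph{interval}, and we identify it with its size $w\ge0$.

In the compact model, a site with two wet parents is wet, a site with exactly one is wet with probability $1/(1+q)$, and all other sites are dry. Let $K(S,S')$ be the transition matrix, with the convention $K(\emptyset,\cdot)=0$. At each end of a run there is one child whose fate is random. We say that this end moves \emph{outward} if the child is wet, and \emph{inward} otherwise. A move in which $k$ specified ends go inward has probability $q^k(1+q)^{-2\nu}$ and changes $|S|$ by $\nu-k$.

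For any matrix $A$ and any function $f$ on states, put
\[
 \hat A(S,S')=q^{|S'|-|S|}A(S,S'),\qquad \hat f(S)=q^{-|S|}f(S).
\]
This operation respects products. In $\hat K$, each of the $4^{\nu(S)}$ moves from $S$ has the same weight
\begin{equation}\label{eq:move}
 \bigl(q/(1+q)^2\bigr)^{\nu(S)},
\end{equation}
and no move increases the number of runs. On intervals, $\hat K=q(1+q)^{-2}J$, where
\[
 (Jf)(w)=f(w-1)+2f(w)+f(w+1)\quad(w\ge1),\qquad (Jf)(0)=0.
\]
After rescaling, the generating function of the extinction time therefore satisfies $f(w)=t(Jf)(w)$ for $w\ge1$, with $f(0)=1$. The solution is $\mathbf y(w)=y^w$, where
\[
 y=\sum_{N\ge1}c_Nt^N,\qquad t=\frac{y}{(1+y)^2},\qquad \sqrt{1-4t}=\frac{1-y}{1+y}.
\]

\subsection{Solving}

To solve perturbed equations, we use the kernel method in the form of a Wiener--Hopf factorization. This is classical; see~\cite{Ge} for formal series.

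\begin{lem}\label{lem:WH}
Let $\mathcal R$ be $\Q[[t]]$ or $\Q[[t,v]]$, and let
$\sigma(X)=\sum_k\sigma_kX^k=c\,\sigma_+(X)\sigma_-(1/X)$, where $c$ is a unit of~$\mathcal R$ and $\sigma_\pm\in1+tX\mathcal R[[tX]]$. Write $1/\sigma_\pm(X)=\sum_k s_\pm(k)X^k$. For every sequence $f$ in~$\mathcal R$, the system
\[
 \sum_{w'\ge1}\sigma_{w-w'}\,\varphi(w')=f(w)\qquad(w\ge1)
\]
has exactly one solution in~$\mathcal R$, namely $\varphi=Gf$ with
\begin{equation}\label{eq:G}
 G(w,w')=\frac1c\sum_{j=1}^{\min(w,w')}s_+(w-j)\,s_-(w'-j).
\end{equation}
\end{lem}

\begin{proof}
Identify sequences with their generating functions in~$X$. All products below converge $t$-adically. The system says that $\sigma\varphi-f$ contains no positive power of~$X$. This property is preserved under multiplication by $\sigma_-(1/X)^{\pm1}$. Hence the system holds if and only if $c\,\sigma_+\varphi$ is the positive part of $f/\sigma_-(1/X)$.
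\end{proof}

Since $1-t(X+2+1/X)=(t/y)(1-yX)(1-y/X)$, the inverse of $1-tJ$ on sequences vanishing at $w=0$ is
\[
 \Gamma(w,w')=\frac1t\sum_{j=1}^{\min(w,w')}y^{w+w'+1-2j}.
\]

\subsection{Bounding}

The point $t=\infty$ corresponds to $y=-1$, where $\varepsilon=1+y$ has the order of~$t^{-1/2}$. The elements of $\mathcal O=\Q[y,1/y,1/(1-y)]$ are bounded there. Let $\mathcal M$ be the $\mathcal O$-module of all sequences $(f(w))_{w\ge0}$ in $\mathcal O$ such that $f(w)=y^wp(\varepsilon w)$ for large~$w$, with $p$ a polynomial over~$\mathcal O$. A matrix over $\Q$ is \emph{nearly Toeplitz} if it differs in finitely many entries from a banded Toeplitz matrix.

\begin{lem}\label{lem:module}
The module $\mathcal M$ is stable under $\Gamma$ and under nearly Toeplitz matrices. For $f\in\mathcal M$, we have $(\Gamma f)(1)=O(t^{-1/2})$ as $t\to\infty$.
\end{lem}

\begin{proof}
Stability under nearly Toeplitz matrices is clear. By Taylor's formula, $1-tJ$ maps $g(w)=y^wP(\varepsilon w)$ to $y^wp(\varepsilon w)$ for $w\ge1$, where
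\[
 p=(1-y)P'-\sum_{k\ge2}\varepsilon^{k-2}\bigl(y^2+(-1)^k\bigr)\frac{P^{(k)}}{k!}.
\]
As $1-y$ is a unit of~$\mathcal O$, every polynomial $p$ over $\mathcal O$ arises from some $P$ over $\mathcal O$ with $P(0)=0$. So each $f\in\mathcal M$ differs in finitely many entries from a sequence $(1-tJ)g$ of this kind. The columns of $\Gamma$ belong to~$\mathcal M$, whence $\Gamma f\in\mathcal M$.

Finally, $(\Gamma f)(1)=\varepsilon^2y^{-1}\sum_{w\ge1}y^wf(w)$. Each sum $\sum_w(\varepsilon w)^ky^{2w}$ has at most a simple pole at $y=-1$, and the last claim follows.
\end{proof}

\section{Bond percolation}\label{sec:bond}

We prove Theorem~\ref{thm:main} by locating the poles of $D_r$ and bounding their orders. A bar denotes the conjugation $\sqrt{1-4t}\mapsto-\sqrt{1-4t}$, and $\kappa=\lfloor(r-1)/2\rfloor$.

\begin{thm}\label{thm:gf}
For every $r\ge1$, we have $D_r=E_r+F_r\sqrt{1-4t}$ with $E_r,F_r\in\Q(t)$. Moreover:
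\begin{enumerate}
\item[(a)] $E_r$ and $(1-4t)^\kappa F_r$ are Laurent polynomials;
\item[(b)] $\bar D_r=O(t^{1-r})$ as $t\to0$, provided that $r\ge3$;
\item[(c)] $D_r=O(t^{\max(0,\,r-7/2)})$ as $t\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:gf}]
At infinity, $E_r$ has integer order and $F_r\sqrt{1-4t}$ has half-integer order, so both obey~(c). Hence $\deg E_r\le\max(0,r-4)$, and $F_r$ lies in the space
\[
 \mathcal F=\Bigl\{\frac{p(t)}{t^{r-1}(1-4t)^\kappa}:\ p\in\Q[t],\ \deg p\le2r-5+\kappa\Bigr\}
\]
of dimension $2r-4+\kappa$. With $C=(1-\sqrt{1-4t})/(2t)=\sum_{N\ge0}c_Nt^N$, consider the $2r-4+\kappa$ functions
\[
 t^{r-2-j}C\quad(1\le j\le2r-4),\qquad t^{m+k}C^{(k)}/k!\quad(1\le k\le\kappa).
\]
Each has the form $E+F\sqrt{1-4t}$, where $E$ is a Laurent polynomial of degree at most $r-4$ and $F\in\mathcal F$. In the first family, the $F$'s are distinct monomials. In the second, $F$ has a pole of order exactly $k$ at $t=1/4$. So the $F$'s form a basis of~$\mathcal F$.

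It follows that exactly one linear combination of these functions differs from $D_r$ by a Laurent polynomial, and that this polynomial has degree at most $\max(0,r-4)$. Extracting the coefficient of $t^N$ gives~\eqref{eq:main}.
\end{proof}

It remains to prove Theorem~\ref{thm:gf}. We derive an equation in Section~\ref{ssec:eq}, solve it and obtain~(a) in Section~\ref{ssec:solve}, and prove (b) and~(c) in Sections~\ref{ssec:zero} and~\ref{ssec:inf}.

\subsection{Setting up the equation}\label{ssec:eq}

Let $T$ be the transition matrix of bond percolation on states, again with $T(\emptyset,\cdot)=0$. A site with two wet parents is wet with probability $1-q^2$, and a site with one wet parent is wet with probability $1-q$. Hence
\[
 T=K\Theta,
\]
where $\Theta$ deletes each site independently with probability~$q^2$. Let $\Pi$ be the matrix which replaces a state by the smallest interval containing it. The size of this interval is the \emph{width} of the state. Write $\langle A\rangle$ for the restriction of $A\Pi$ to intervals, and define
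\[
 M=\sum_{n\ge0}z^n\langle T^n\rangle,\qquad
 M'=\sum_{n\ge0}z^n\langle\Theta T^n\rangle,\qquad
 W=\sum_{n\ge0}z^n\bigl\langle\Theta\,((1-\Pi)T)^n\bigr\rangle,\qquad V=zKW.
\]
A subscript on one of these matrices denotes a coefficient with respect to~$z$. The matrix $V$ is a memory kernel in the sense of the projection method~\cite{Zw}. The identity
\[
 T^n=((1-\Pi)T)^n+\sum_{j=0}^{n-1}((1-\Pi)T)^j\,\Pi\,T^{n-j}
\]
gives $M'=WM$. Since $K$ preserves intervals, $M=1+zKM'$, and therefore
\begin{equation}\label{eq:renewal}
 M=1+VM .
\end{equation}
The entry $\psi(w)=M(w,0)$ is the generating function of the extinction time, starting from the interval~$w$. It satisfies $\psi(0)=1$ and $\psi(w)=(V\psi)(w)$ for $w\ge1$. The series we are after is
\[
 D:=\sum_{r\ge1}D_r(t)q^r=\psi(1)\qquad\text{at } z=t/q.
\]

We need two facts about $V$ and~$W$. The first says that the two sides of a wide cluster are almost independent. Call a matrix $A=(A(w,w'))_{w,w'\ge0}$ over $\Q[q]$ \emph{tame} if there is a function $A^\circ\colon\mathbb Z\to\Q[q]$ such that
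\[
 A^\circ(k)=O(q^{2k}),\qquad A(w,w')=A^\circ(w-w')+O(q^{2w}),
\]
and such that $A(w,w')$ and $A^\circ(w-w')$ vanish when $w'-w$ is large enough. Here $O(q^k)$ means divisibility by $q^{\max(k,0)}$.

\begin{lem}\label{lem:tame}
Tame matrices form a ring, and $A\mapsto A^\circ$ turns products into convolutions. The matrices $M_n$, $M_n'$, $V_n$ and $W_n$ are tame.
\end{lem}

\begin{proof}
In the finite sum $\sum_{u\ge0}A(w,u)B(u,w')$ we have $A(w,u)=O(q^{2w-2u})$. Modulo $q^{2w}$, we may therefore replace $B$ by~$B^\circ$, then replace $A$ by~$A^\circ$, and then extend the sum to $u<0$. This proves the first claim. Since $V=1-M^{-1}$ and $W=M'M^{-1}$, it remains to treat $M_n$ and~$M_n'$.

Start from the interval $I=\{1,3,\dots,2w-1\}$. Let $2w-1+n-2R$ be the abscissa of the rightmost wet site at time~$n$ when all sites $x\le2w-1$ are wet at time~$0$. Likewise, let $1-n+2R'$ be the abscissa of the leftmost wet site when all sites $x\ge1$ are wet at time~$0$. The nonnegative integers $R$ and $R'$ have the same law, which does not depend on~$w$. If the cluster of $I$ is alive at time~$n$, these two sites are its extreme sites, because paths that cross share a site (cf.~\cite{Du}). Its width is then $w+n-R-R'$. Define $M_n^\circ(k)$ as the probability that $R+R'-n=k$ for \emph{independent} copies of $R$ and~$R'$.

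Let \emph{column} $j$ be the set of bonds between the abscissas $j-1$ and~$j$, up to time~$n$. It is a directed zigzag path, and it starts in $I$ if $1\le j\le2w$. So the cluster of $I$ can die only if each of these $2w$ columns contains a closed bond, an event of probability~$O(q^{2w})$. Similarly, $R=i$ requires a closed bond in each column $j$ with $2w-2i+n<j\le2w$. Hence $\Pr(R=i)=O(q^{2i-n})$ and $M^\circ_n(k)=O(q^{2k})$.

The event $R=i$ depends on finitely many bonds, so its indicator has a unique expansion
\[
 \mathbf 1_{R=i}=\sum_\Phi\vartheta_i(\Phi)\,\mathbf 1_{\text{all bonds of $\Phi$ are closed}} .
\]
Define $\vartheta'_i$ in the same way for~$R'$. Then
\begin{equation}\label{eq:cov}
 \Pr(R=i,R'=i')-\Pr(R=i)\Pr(R'=i')
 =\sum_{\Phi\cap\Phi'\neq\emptyset}\vartheta_i(\Phi)\vartheta'_{i'}(\Phi')
 \bigl(q^{|\Phi\cup\Phi'|}-q^{|\Phi|+|\Phi'|}\bigr).
\end{equation}
If a column $j\le2w$ is entirely open, then $R$ does not depend on the columns to its left, since any path coming from there can be rerouted along the zigzag. Consequently, if $\vartheta_i(\Phi)\ne0$ and $\Phi$ meets column~$j_0$, then $\Phi$ meets all columns $j$ with $j_0\le j\le2w$. The mirror statement holds for~$\Phi'$. In each nonzero term of~\eqref{eq:cov}, the set $\Phi\cup\Phi'$ thus meets all of the columns $1,\dots,2w$. So \eqref{eq:cov} is $O(q^{2w})$, and $M_n$ is tame.

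For $M_n'$, add a layer of bonds from time $-1$ to time~$0$, and delete an initial site when both bonds leading to it are closed. This realizes~$\Theta$. With the new bonds included in the columns, the same proof applies.
\end{proof}

The second fact is that long memory costs a high power of~$q$.

\begin{lem}\label{lem:order}
We have $\hat W_0=1+O(q)$, and $\hat W_n=O(q^{2n+1})$ for $n\ge1$. Consequently $\hat V_1=qJ+O(q^2)$, and $\hat V_\ell=O(q^{2\ell})$ for $\ell\ge2$.
\end{lem}

\begin{proof}
In $\hat\Theta$, deleting $k$ specified sites of $S$ has weight $q^k(1-q^2)^{|S|-k}$. In $\hat\Pi$, filling in $k$ sites has weight~$q^k$. The rows of $1-\hat\Pi$ indexed by intervals vanish. On the other rows, both $\hat K$ and $\hat\Pi\hat K$ are $O(q^2)$ by~\eqref{eq:move}. Hence $(1-\hat\Pi)\hat K=O(q^2)$. Moreover, for $n\ge1$, the first factor $\hat\Theta$ in $\hat W_n$ must break an interval, which costs another factor~$q$.
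\end{proof}

From now on, put
\[
 z=t/q,\qquad v=q/t=1/z,\qquad \Lambda=\Q[t][[v]].
\]
For $k\in\mathbb Z$ and $w,w'\ge1$, let
\[
 a(k)=q^{-k}V^\circ(k),\qquad b(w,w')=\hat V(w,w')-a(w-w'),\qquad e(w)=\hat V(w,0).
\]
The estimates of Lemma~\ref{lem:order} pass to~$a$ by letting $w\to\infty$ with $w-w'$ fixed. So every monomial $z^\ell q^n=t^nv^{n-\ell}$ in $a$, $b$ or $e$ satisfies
\begin{equation}\label{eq:mono}
 \ell\ge1,\qquad n\ge2\ell-1,
\end{equation}
and $b\equiv0\bmod v$. Together with Lemma~\ref{lem:tame}, this gives
\begin{equation}\label{eq:abe}
 a(k)\in t^{|k|}\Lambda,\qquad b(w,w')\in t^{w+w'}v\Lambda,\qquad e(w)\in t^w\Lambda .
\end{equation}
By~\eqref{eq:mono}, a bound on the exponent of $v$ implies a bound on the exponent of~$t$. Hence, \emph{modulo any power of~$v$, only finitely many of the series \eqref{eq:abe} are nonzero.} With the kernel
\[
 \sigma(X)=1-\sum_ka(k)X^k\equiv1-t(X+2+1/X)\mod v,
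\]
the series $\hat\psi(w)\in\Q[[t,v]]$ satisfy
\begin{equation}\label{eq:K}\tag{K}
 \sum_{w'\ge1}\sigma_{w-w'}\,\hat\psi(w')=e(w)+\sum_{w'\ge1}b(w,w')\,\hat\psi(w')\qquad(w\ge1).
\end{equation}

\subsection{Solving}\label{ssec:solve}

Put $X_+=tX$ and $X_-=t/X$, so that $X_+X_-=t^2$. By~\eqref{eq:abe}, the kernel belongs to $\Q[t,X_+,X_-][[v]]$.

\begin{lem}\label{lem:factor}
There is a factorization
\begin{equation}\label{eq:factor}
 \sigma=(\alpha-X_+-\beta X_-)\,U_0\,U_+(X_+)\,U_-(X_-)
\end{equation}
with $\alpha\in1-2t+v\Lambda$, with $\beta,U_0\in1+v\Lambda$, and with $U_\pm(\xi)\in1+v\xi\,\Q[t,\xi][[v]]$.
\end{lem}

\begin{proof}
Modulo $1-2t-X_+-X_-$, we have $X_+\equiv1-2t-X_-$ and $X_-^2\equiv(1-2t)X_--t^2$. So every element of $\Q[t,X_+,X_-]$ is a multiple of $1-2t-X_+-X_-$ plus a remainder in $\Q[t]+\Q[t]X_-$. One such division for each power of $v$ produces $\sigma=(\alpha-X_+-\beta X_-)U$ with $U\equiv1\bmod v$. Now split $\log U$ into its constant, positive and negative parts with respect to~$X$.
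\end{proof}

Let
\[
 \Delta=\alpha^2-4\beta t^2\equiv1-4t\mod v,\qquad \gamma=\tfrac12\bigl(\alpha+\sqrt\Delta\bigr)\in\Q[[t,v]],
\]
where the square root has constant term~$1$. Then $\gamma+\beta t^2/\gamma=\alpha$, so Lemma~\ref{lem:WH} applies with
\begin{equation}\label{eq:pm}
 c=\gamma U_0,\qquad \sigma_+(X)=(1-tX/\gamma)\,U_+(tX),\qquad \sigma_-(X)=(1-\beta tX/\gamma)\,U_-(tX).
\end{equation}
Equation~\eqref{eq:K} becomes $\hat\psi=G(e+b\hat\psi)$. Iterating it, we obtain
\begin{equation}\label{eq:sol}
 D=q\,\hat\psi(1)=q\sum_{k\ge0}\bigl((Gb)^kGe\bigr)(1).
\end{equation}
Modulo any power of~$v$, the right-hand side is a finite sum of products of entries of $G$, $b$ and~$e$.

\begin{proof}[Proof of Theorem~\ref{thm:gf}(a)]
The ring $\Lambda'=\Q[t,1/t][[q]]$ contains~$\Lambda$. Since $1/\gamma=(\alpha-\sqrt\Delta)/(2\beta t^2)$, all entries of $G$ lie in $\Lambda'+\Lambda'\sqrt\Delta$. Thus \eqref{eq:sol} gives
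\begin{equation}\label{eq:quad}
 D/q\in\Lambda'+\Lambda'\sqrt\Delta .
\end{equation}

Next we show that the branch point does not move to first order in~$q$. By Lemma~\ref{lem:order}, only $V_1=M_1$ contributes to $\sigma$ modulo~$v^2$. For one time step, $\Pr(R=0)=1-q$ and $\Pr(R=i)=q^{2i-1}(1-q^2)$ for $i\ge1$. Hence $\sum_i\Pr(R=i)q^{-i}=2$, and $\sigma(1)\equiv1-4t\bmod v^2$.

At $t=1/4$ we therefore have $\sigma(1)=O(q^2)$, and also $\sigma'(1)=O(q)$. By~\eqref{eq:factor}, the same two estimates hold for $Q(X)=tX^2-\alpha X+\beta t$. So $\Delta=Q'(1)^2-4tQ(1)$ is $O(q^2)$ at $t=1/4$. This means that
\begin{equation}\label{eq:root}
 \sqrt\Delta=\sqrt{1-4t}\,\Bigl(1+q\Delta_1+\frac{q^2\Delta_2}{1-4t}\Bigr)^{1/2}
\end{equation}
for some $\Delta_1,\Delta_2\in\Lambda'$. In the last factor, the coefficient of $q^\rho$ is a Laurent polynomial divided by $(1-4t)^{\lfloor\rho/2\rfloor}$. By~\eqref{eq:quad}, only $\rho\le r-1$ contributes to~$D_r$, and the claim follows.
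\end{proof}

\subsection{Bounding at the origin}\label{ssec:zero}

Let $\bar D=\sum_r\bar D_rq^r=\sum_rt^r\bar D_r\,v^r$. Part~(b) of Theorem~\ref{thm:gf} is an immediate consequence of the statement
\begin{equation}\label{eq:goal}
 \bar D\in\Q[[t,v]]\qquad\text{and}\qquad\bar D\equiv v-v^2\mod t,
\end{equation}
which we now prove.

\subsubsection{Reduction to leading coefficients}

Define the following polynomials in~$z$, where coefficients in $q$ are extracted with $z$ held fixed:
\[
 \tilde a(k)=[q^{2k}]V^\circ(k),\qquad
 \tilde b(w,w')=[q^{2w}]\bigl(V(w,w')-V^\circ(w-w')\bigr),\qquad
 \tilde e(w)=[q^{2w}]V(w,0).
\]
Collect them in the series
\[
 \mathcal A(x)=1-\sum_{k\ge1}\tilde a(k)x^k,\qquad
 \mathcal B(x)=\sum_{w,w'\ge1}\tilde b(w,w')x^wv^{w'},\qquad
 \mathcal E(x)=\sum_{w\ge1}\tilde e(w)x^w .
\]
They record the leading terms in~\eqref{eq:abe}. Indeed, modulo~$t$ and for $k\ge1$,
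\[
 t^{-k}a(k)\equiv v^k\tilde a(k),\qquad t^{-w-w'}b(w,w')\equiv v^{w+w'}\tilde b(w,w'),\qquad t^{-w}e(w)\equiv v^w\tilde e(w).
\]
In particular, $\mathcal A(v\xi)$, $\mathcal B(v\xi)$ and $\mathcal E(v\xi)$ lie in $\Q[\xi][[v]]$, so any element of $\Q[[v]]$ may be substituted for~$\xi$. Let $\xi_0$ be the value of $\alpha$ at $t=0$.

\begin{lem}\label{lem:lead}
We have $\mathcal A(v\xi_0)=0$. The series $\bar D$ lies in $\Q[[t,v]]$, and
\[
 \bar D\equiv\frac{v\,\mathcal E(v\xi_0)}{1-\mathcal B(v\xi_0)}\mod t .
\]
\end{lem}

\begin{proof}
The width grows by at most one per step, so a monomial $z^\ell q^n$ of $a(k)$ has $\ell\ge-k$. If $k\le0$, it follows from \eqref{eq:mono} that $n=|k|$ occurs only for $k=-1$ and $\ell=1$. Hence, reducing modulo $t$ in $\Q[t,X_+,X_-][[v]]$,
\[
 \sigma\equiv\mathcal A(vX_+)-X_-,\qquad X_+X_-\equiv0 .
\]
Compare this with \eqref{eq:factor} at the three points $(X_+,X_-)=(0,0)$, $(\xi_0,0)$ and $(0,\xi_0/\beta)$. We obtain, in turn, $\xi_0U_0\equiv1$, $\mathcal A(v\xi_0)=0$ and $\beta\equiv\xi_0$. Also $\gamma\equiv\xi_0$.

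Conjugation fixes $\Lambda'$ and sends $\sqrt\Delta$ to $-\sqrt\Delta$, by~\eqref{eq:root}. Thus $\bar\gamma=\beta t^2/\gamma$. From~\eqref{eq:pm}, we get the following congruences modulo $t$ between elements of $\Q[[t,v]]$:
\[
 t^2/\bar c\equiv\xi_0,\qquad t^k\,\bar s_+(k)\equiv1,\qquad t^k\,\bar s_-(k)\equiv\xi_0^k .
\]
By~\eqref{eq:G}, the series $t^{w+w'}\bar G(w,w')$ lies in $\Q[[t,v]]$. Modulo~$t$, only the term $j=1$ survives, and it equals~$\xi_0^{w'}$. Insert this into the conjugate of~\eqref{eq:sol}. The powers of $t$ cancel against those in~\eqref{eq:abe} and in $q=tv$, and the $k$th term reduces to $v\,\mathcal B(v\xi_0)^k\mathcal E(v\xi_0)$.
\end{proof}

\subsubsection{Dyck paths}

The coefficients just introduced are governed by configurations with exactly one closed bond per column. For a Dyck path $\pi$ with $2w$ steps, let $h_i$ be its height after $i$ steps. Put
\[
 H(x)=\sum_{w\ge1}x^w\sum_\pi z^{\max_i h_i},\qquad
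 Z(x)=\sum_{w\ge0}\lambda(w)x^w,\qquad
 \lambda(w)=\sum_\pi\Bigl(1+(1-v)\sum_{\text{up steps }i}z^{h_i}\Bigr).
\]

\begin{lem}\label{lem:dyck}
We have $\mathcal E=\mathcal AH$ and $1-\mathcal B=\mathcal AZ$.
\end{lem}

\begin{proof}
We keep the notation of the proof of Lemma~\ref{lem:tame}, with $n\ge2w$. Suppose that each of the columns $1,\dots,2w$ contains at most one closed bond, and that all other bonds are open. A \emph{dual step} goes from a point $(j,h)$ with $j+h$ even to $(j-1,h\pm1)$, and crosses one bond of column~$j$. Start at $(2w,0)$, take dual steps across closed bonds for as long as possible, and let $(j,h)$ be the endpoint.

We claim that $R$ is the number of up steps of this path. First, the site $(j-1,h)$ is wet. If $h=0$, it is an initial site. If $h\ge1$, it is reached from $(j+h-1,0)\in I$ along a diagonal, which runs below the path and ends with a bond that is open by maximality. Next, the diagonal going to the right from $(j-1,h)$ is open, because its first bond is open by maximality and the others lie above the path. Finally, the dual path followed by the ray $(j+s,h+s)$, $s\ge0$, is a barrier, since the bonds crossing this ray point to the left. So the rightmost wet site at time $n$ has abscissa $j-1+n-h$, and $R=(2w-j+h)/2$ as claimed.

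The same argument shows that the cluster of $I$ survives unless $(j,h)=(0,0)$. In that case the dual path is a Dyck path, and the cluster dies at time $\max_ih_i$. Hence $[q^{2w}]\psi(w)=[x^w]H$. Taking the coefficient of $q^{2w}$ in $\psi(w)=(V\psi)(w)$, and using $V^\circ(0)=O(q)$, we get $\mathcal E=\mathcal AH$.

For the second identity, we extract the coefficient of $q^{2w}$ in~\eqref{eq:cov}. Only those pairs contribute for which $\Phi\cup\Phi'$ has exactly one bond in each of the columns $1,\dots,2w$. By the claim, $\sum_s\vartheta_s(\Phi)z^s$ then vanishes unless $\Phi$ is the set of bonds crossed by a dual path from $(2w,0)$. If that path has $i$ steps, the value is $z^{k_i}-z^{k_{i-1}}$, where $k_i$ counts the up steps among the first~$i$. The mirror statement holds for~$\Phi'$, with numbers~$k'_{i'}$.

Since $\Phi$ and $\Phi'$ overlap, they form the first $i$ and the last $i'$ steps of a Dyck path~$\pi$, with $i+i'>2w$. We must also subtract the event that the cluster dies, on which $R=R'=w$. Using $k_i+k'_{2w-i}=w+h_i$, we find that $\pi$ contributes
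\[
 \sum_{i+i'>2w}\bigl(z^{k_i}-z^{k_{i-1}}\bigr)\bigl(z^{k'_{i'}}-z^{k'_{i'-1}}\bigr)-z^{2w}
 =-z^w\Bigl(1+(1-v)\sum_{\text{up steps }i}z^{h_i}\Bigr),
\]
where $z$ marks $R+R'$. The final width is $w'$ when $n=w'-w+R+R'$. For $w'>3w$ this forces $n\ge2w$, and so
\begin{equation}\label{eq:defect}
 [q^{2w}]\bigl(M(w,w')-M^\circ(w-w')\bigr)=-z^{w'}\lambda(w).
\end{equation}

Now subtract the identity $M^\circ=1+V^\circ*M^\circ$ from~\eqref{eq:renewal}:
\begin{align*}
 M(w,w')-M^\circ(w-w')={}&\sum_{u\ge1}V(w,u)\bigl(M(u,w')-M^\circ(u-w')\bigr)\\
 &+\sum_{u\ge1}\bigl(V(w,u)-V^\circ(w-u)\bigr)M^\circ(u-w')
 -\sum_{u\le0}V^\circ(w-u)M^\circ(u-w').
\end{align*}
At $q=0$ we have $M^\circ(u-w')=z^{w'-u}$ for $u\le w'$. A term $z^\ell$ of $\tilde b(w,u)$ satisfies $u\le w+\ell$ and $w+u\ge2\ell-1$, so that $u\le3w+1\le w'$. Taking the coefficient of $q^{2w}$, using \eqref{eq:defect} and dividing by~$z^{w'}$, we arrive at
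\[
 -\lambda(w)=-\sum_{u=1}^{w-1}\tilde a(w-u)\lambda(u)+\sum_{u\ge1}\tilde b(w,u)v^u-\tilde a(w).
\]
As $\lambda(0)=1$, this says that $1-\mathcal B=\mathcal AZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gf}(b)]
Let $\mu=C(x)-1=xC(x)^2$. Dyck paths with a marked up step ending at height $h$ have generating function $x^hC(x)^{2h+1}=(1+\mu)\mu^h$. Dyck paths of height at least $h$ have generating function $(1-\mu^2)\mu^h/(1-\mu^{h+1})$, by~\cite{BKR}. Therefore
\[
 Z=\frac{1-\mu^2}{1-z\mu},\qquad
 H=\mu+(1-v)(1-\mu^2)\sum_{h\ge1}\frac{(z\mu)^h}{1-\mu^{h+1}} .
\]
Put $x=v\xi$. Then $z\mu\in\Q[\xi][[v]]$, and $\mu$ is divisible by~$v$. It follows that
\[
 H-(1-v)Z=\mu+(1-v)(1-\mu^2)\Bigl(-1+\sum_{h\ge1}\frac{(z\mu)^h\mu^{h+1}}{1-\mu^{h+1}}\Bigr)
\]
belongs to $\Q[\xi][[v]]$. By Lemma~\ref{lem:dyck}, the series $\mathcal E-(1-v)(1-\mathcal B)$ is thus a multiple of $\mathcal A$ in this ring, and it vanishes at $\xi=\xi_0$. Lemma~\ref{lem:lead} now gives~\eqref{eq:goal}.
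\end{proof}

\subsection{Bounding at infinity}\label{ssec:inf}

Here it is more convenient to expand $D=\psi(1)$ with $z=(1+q)^2t/q$ instead of $z=t/q$. It suffices to prove~(c) for the new coefficients. Indeed, $D_r$ is a linear combination of the new coefficients of index at most~$r$ and of their images under powers of $t\frac{d}{dt}$, and this operator does not increase the growth of an algebraic function.

\subsubsection{Reduction to a single hole}

With the new convention, $z\hat K=tJ$ on intervals. By Lemmas~\ref{lem:tame} and~\ref{lem:order},
\[
 \Omega:=\hat W-1=\sum_{n\ge0}\ \sum_{\rho>n}t^nq^\rho\,\Omega_{n,\rho},
\]
where the matrices $\Omega_{n,\rho}$ are nearly Toeplitz.

Let $\chi=\hat W\hat\psi$. Then $\chi(0)=1$, and $\hat\psi=tJ\chi$ on $w\ge1$. Hence $(1-tJ)\chi=\Omega\hat\psi$ on $w\ge1$, which gives $\chi=\mathbf y+\Gamma\Omega\hat\psi$ and $\hat\psi=\mathbf y+(\Gamma-1)\Omega\hat\psi$. By iteration,
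\begin{equation}\label{eq:chi}
 \chi(1)=y+\sum_{k\ge0}\Bigl(\Gamma\Omega\bigl((\Gamma-1)\Omega\bigr)^k\mathbf y\Bigr)(1).
\end{equation}
A single site cannot be broken into two runs, so $\chi(1)=(1-q^2)\hat\psi(1)+q$. Thus $D=q(\chi(1)-q)/(1-q^2)$, and it is enough to show that
\begin{equation}\label{eq:goal2}
 [q^\rho]\,\chi(1)=O\bigl(t^{\max(0,\,\rho-5/2)}\bigr).
\end{equation}

Expand every $\Omega$ in~\eqref{eq:chi}. By Lemma~\ref{lem:module}, a term whose monomials multiply to $t^nq^\rho$ contributes $O(t^{n-1/2})$. This is good enough if $n=0$ or $n\le\rho-2$. The only other terms are
\[
 q^{n+1}t^n\,(\Gamma\,\Omega_{n,n+1}\,\mathbf y)(1),\qquad n\ge1 .
\]
So \eqref{eq:goal2} follows from the next lemma.

\subsubsection{Pfaffians}

\begin{lem}\label{lem:pf}
As $t\to\infty$, the function $(\Gamma\,\Omega_{n,n+1}\,\mathbf y)(1)$ is $O(t^{-1})$ for $n=1$, and $O(t^{-3/2})$ for $n\ge2$.
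\end{lem}

\begin{proof}
We have $\Omega_{n,n+1}=[q^{2n+1}]\hat W_n$, so we need the cases of equality in the proof of Lemma~\ref{lem:order}. The first $\hat\Theta$ deletes one interior site, and no site is deleted later. Each of the first $n-1$ factors $(1-\hat\Pi)\hat K$ is a move from two runs to two runs. The last factor either is a move to an interval, or fills a gap of size one, with a minus sign, and then makes a move.

Write $(i,g,j)$ for the state with runs of sizes $i$ and $j$ separated by a gap of size~$g$. Let $L$ be the operator which sums over those of the 16 moves that keep two runs. Then
\[
 (\Omega_{n,n+1}\mathbf y)(w)=\sum_{\substack{i,j\ge1\\ i+j+1=w}}(L^{n-1}\eta)(i,1,j),
\]
where $\eta$ is the result of applying the last factor to~$\mathbf y$.

To compute~$\eta$, note that an unconstrained end contributes a factor $1+y$. The moves that close a gap of size one give $y^{i+j}(1+y)^2$, and this cancels the term in which the gap is filled. The moves that kill a first run of size one give $y^{j-1}(1+y)^2=y^j/t$, and symmetrically for the second run. The move that kills both runs has been counted twice. If $\delta$ denotes the indicator of~$\{1\}$, we get
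\[
 \eta(i,g,j)=\frac{\delta(i)\,y^j+y^i\,\delta(j)}{t}-\delta(i)\delta(j).
\]
Accordingly, write $\Omega_{n,n+1}\mathbf y=f_1/t-f_2$. The sequence $f_2$ has finite support and integer values. The values of $f_1$ are polynomials in~$y$. For large $w$ they are a fixed multiple of~$y^w$, because $\Omega_{n,n+1}$ is nearly Toeplitz. So $f_1\in\mathcal M$, and Lemma~\ref{lem:module} gives
\[
 (\Gamma\,\Omega_{n,n+1}\,\mathbf y)(1)=-\frac1t\sum_wy^wf_2(w)+O(t^{-3/2}).
\]It remains to show that $\sum_w(-1)^wf_2(w)=0$ for $n\ge2$.

The four ends move like nonintersecting paths, for which Pfaffians are the standard tool~\cite{St}. For a sequence $\omega$ with $\omega(0)=0$, put
\[
 \Pf_\omega(i,g,j)=\omega(i)\omega(j)-\omega(i+g)\omega(g+j)+\omega(g)\omega(i+g+j).
\]
This vanishes when $i$, $g$ or $j$ is zero, so in $L\Pf_\omega$ we may sum over all 16 moves. Each of the three products splits the four ends into two pairs, which move independently. Hence $L\Pf_\omega=\Pf_{J\omega}$. As $\Pf_\delta=\delta(i)\delta(j)$, we obtain $f_2(w)=\sum_{i+j+1=w}\Pf_\omega(i,1,j)$ with $\omega=J^{n-1}\delta$.

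Let $p_k=(-1)^k\omega(k)$ and $s=\sum_kp_k$. Then
\begin{align*}
 -\sum_w(-1)^wf_2(w)&=\sum_{i,j\ge1}\bigl(p_ip_j-p_{i+1}p_{j+1}+p_1p_{i+j+1}\bigr)\\
 &=s^2-(s-p_1)^2+p_1\sum_{k\ge2}(k-2)p_k=p_1\sum_{k\ge1}k(-1)^k\omega(k).
\end{align*}
The matrix $J$ is symmetric on $k\ge1$ and annihilates the sequence $k(-1)^k$. So the last sum is zero when $n\ge2$.
\end{proof}

This establishes part~(c), and with it Theorems~\ref{thm:gf} and~\ref{thm:main}.

\subsection{Consequences}

The first consequence is that guessed formulas can be certified by a finite check.

\begin{cor}\label{cor:fit}
Let $r\ge3$. If an expression of the form \eqref{eq:main} agrees with $d_{N,r}$ for $2r-4+\kappa$ distinct values $N\ge\max(1,r-3)$, then it agrees with $d_{N,r}$ for all such~$N$.
\end{cor}

\begin{proof}
Put $n=N-r+3$. We have $c_k=4^k(1/2)_k/(k+1)!$, where $(1/2)_k$ is a rising factorial. So every term of~\eqref{eq:main} is the product of the nonzero number $4^n(1/2)_n/(n+2r-4)!$ and a polynomial in $n$ of degree at most $2r-5+\kappa$. By Theorem~\ref{thm:main}, the same holds for~$d_{N,r}$.
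\end{proof}

For instance, the three values $0,-2,-12$ in~\eqref{eq:data} prove that
\begin{equation}\label{eq:d3}
 d_{N,3}=2c_{N+1}-2(N+1)c_N .
\end{equation}
For $r\ge4$, it suffices to know $P_N$ for $N\le3r-7+\kappa$. Hence $P_1,\dots,P_N$ provably determine $P(q)$ up to order $9N/7+O(1)$. Jensen and Guttmann report that their formulas agree with their data for $P_1,\dots,P_{39}$. Granting that computation, which we have not repeated, their formulas for $r\le13$ are now proved, and so is their expansion of $P(q)$ up to~$q^{52}$.

The range of the first sum in~\eqref{eq:main} cannot be shortened when $r$ is odd.

\begin{cor}
For fixed $k\ge0$, we have $d_{N,2k+1}\sim(-2N)^kc_N/k!$ as $N\to\infty$.
\end{cor}

\begin{proof}
Let $\theta$ be the value of $\Delta_2$ at $t=1/4$, $q=0$. By~\eqref{eq:quad}, \eqref{eq:root} and $D_1=C-1$, the most singular term of $D_{2k+1}$ at $t=1/4$ is $-2\binom{1/2}{k}\theta^k(1-4t)^{1/2-k}$. Hence $d_{N,2k+1}=((-\theta)^k+o(1))N^kc_N/k!$. Comparison with \eqref{eq:d3} gives $\theta=2$.
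\end{proof}

Finally, the equation of Section~\ref{ssec:eq} is also available for site percolation, where all bonds are open and each site after time~$0$ is closed with probability~$q$. For this model, two correction terms were determined in~\cite{BM}, and formulas for the first six were given in~\cite{JG}. We define $P_N$ and $D_r$ as before.

\begin{thm}\label{thm:site}
For site percolation, $D_1=Y/(1-Y)$, where $Y=t+\cdots$ is defined by $t=Y(1-Y)^2$. Every $D_r$ belongs to $\Q(Y)$, and is therefore algebraic of degree at most three.
\end{thm}

\begin{proof}
Now $T=K\Theta$, where $K$ keeps all children and $\Theta$ deletes sites with probability~$q$. The only move in $\hat K$ has weight $q^{\nu(S)}$, and $\hat\Theta$ has polynomial entries. As in Lemma~\ref{lem:order}, we get $\hat M_n=O(q^n)$ and $\hat V_\ell=O(q^{2\ell-1})$. Thus, at $z=t/q$, we have $\hat V=\sum_{\rho\ge0} q^\rho V^{(\rho)}$, where each $V^{(\rho)}$ is a finite $\Q[t]$-linear combination of products of matrices $[q^k]\hat M_n$. For $w\ge1$, direct inspection gives
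\[
 V^{(0)}(w,0)=t,\qquad V^{(0)}(w,w')=t\,(w-w'+2)\quad(1\le w'\le w+1),
\]
and all other entries of $V^{(0)}$ vanish.

A closed site blocks two columns. The proof of Lemma~\ref{lem:tame}, with sets of sites in place of sets of bonds, therefore gives $M_n(w,w')=M_n^\circ(w-w')+O(q^w)$. Hence $[q^k]\hat M_n(w,w')$ depends only on $w-w'$ as soon as $w'>k$.

For fixed $n$ and~$w'$, the series $\sum_wM_n(w,w')x^w$ and $\sum_i\Pr(R=i)x^i$ are rational in $x$ and~$q$. This is the transfer matrix method: the events concerned are recognized by a finite automaton that reads a strip of height $n$ from one side to the other. Replacing $x$ by $x/q$ and expanding in~$q$, we see that the Toeplitz part of $[q^k]\hat M_n$ has a rational generating function, and so has each of its columns.

Let $\mathcal N$ be the space of row vectors $f$ over $\Q(Y)$ such that $f(w)=Y^wp(w)$ for large~$w$, with $p$ a polynomial. By the last two paragraphs, $\mathcal N$ is stable under right multiplication by each $[q^k]\hat M_n$, and hence by each~$V^{(\rho)}$.

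For $f\in\mathcal N$, the equation $g(1-V^{(0)})=f$ can also be solved in~$\mathcal N$. For large indices, $1-V^{(0)}$ acts on $p$ as a nonzero power series in $d/dw$, and such an operator is surjective on polynomials. The remaining equations with index $w'\ge2$ determine $g(w'-1)$ successively. The equation with index~$1$ is then met by adding a multiple of $(Y^w)$, which changes its left-hand side by that multiple of~$t$ and does not affect the later equations. The equation with index~$0$ determines~$g(0)$. Since $t$ divides~$V^{(0)}$, the solution is unique among sequences of Laurent series whose valuations are bounded below.

The row $g=\hat M(1,\cdot)$ satisfies $g(1-\hat V)=\delta$. By induction, all its coefficients with respect to $q$ lie in~$\mathcal N$. Since $D=q\,g(0)$, this proves that $D_r\in\Q(Y)$. At order zero, $g(w)=Y^w/t$ for $w\ge1$ and $g(0)=Y/(1-Y)$.
\end{proof}

\end{document}
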